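\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Qu}[Thm]{Question}

\DeclareMathOperator{\asdim}{asdim}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[Asymptotic dimension of planar spaces]
{Asymptotic dimension of planar spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fujiwara and
Papasoglu that planar geodesic spaces and planar graphs have asymptotic
dimension at most three, with linear control. One more paragraph gives
the known optimal bound, two.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statements}
Gromov's {\it asymptotic dimension} \cite{Gr} is the large scale
counterpart of covering dimension. A metric space $X$ has
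$\asdim X\le n$ if, at each scale $m>0$, it can be covered by sets of
diameter at most some $D(m)$ with no $m$-ball meeting more than $n+1$ of
them. The bound is {\it uniform} over a family of spaces if one function
$D$ serves for the whole family. If $D(m)=Cm$ for a constant $C$, then
the {\it Assouad--Nagata dimension} is at most $n$ too.

We consider two kinds of spaces. A {\it planar set} is a geodesic metric
space admitting a continuous injection into $\R^2$. A {\it planar graph}
is a connected graph with edges of length $1$, admitting an injection
into $\R^2$ that is continuous on each edge. It may be finite or
infinite, and need not be locally finite.

Our aim is a simple proof of the following theorem. Fujiwara and
Papasoglu \cite[Theorems 1.1 and 1.2]{FP} proved it with $3\cdot10^6$ in
place of $78$.

\begin{Thm}\label{four}
Let $P$ be a planar set or a planar graph, and let $m>0$. Then $P$ has a
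partition into sets of diameter at most $78m$ such that every closed
$m$-ball meets at most $4$ of them. In particular, the asymptotic and
Assouad--Nagata dimensions of $P$ are at most three, uniformly in $P$.
\end{Thm}

J{\o}rgensen--Lang \cite{JL} and Bonamy et al.\ \cite{BBEGPS} lowered
three to two, which is optimal for the Euclidean plane. We recover this
as well.

\begin{Thm}\label{three}
Theorem \ref{four} holds with $3$ sets in place of $4$, and so with
dimension two in place of three, if $78m$ is replaced by $6556m$.
\end{Thm}

The heart of \cite{FP} is that metric annuli in $P$ are coarsely
one-dimensional. The proof there has four stages. A space without fat
theta curves has dimension at most one; a fat theta curve contains an
embedded one; by the Jordan--Schoenflies theorem a component of an
annulus, with its path metric, has no embedded one; and covers for these
path metrics are converted into a cover for the metric of $P$. Both
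\cite{JL} and \cite{BBEGPS} quote this result and combine it with a form
of the Hurewicz theorem of \cite{BDLM}. The method extends to graphs
without a $K_{3,p}$ minor \cite{BBEGPS}. With graph minor structure
theory one gets the bound two for all proper minor-closed classes
\cite{BBEGLPS,Di,Li}.

We replace the four stages by a single direct argument, Lemma
\ref{annulus}, and use none of the results above. From plane topology we
need only that a nowhere zero continuous complex function on a square
has a continuous argument.

\subsection{Idea of proofs}
Take an annulus about a base point $e$. To each of its points attach a
{\it star}, made of the short geodesics from that point that avoid a
certain ball about $e$. Join two points by an edge if their stars meet,
and color the resulting graph by the parity of the distance from a root.
If a connected monochromatic set has three points far apart, move each
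of them two steps toward the root. From each new point one can go back
to the set, on to the root, or straight to $e$. These nine paths draw
$K_{3,3}$ with no two independent edges meeting, which is impossible.

Several ingredients are borrowed. Cutting twice by distance functions,
and escaping from the annulus along a geodesic to $e$, is the plan of
\cite{FP}. Building a $K_{3,3}$ from repeated cuts of this kind goes back
to Klein--Plotkin--Rao \cite{KPR}. Chepoi et al.\
\cite[Proposition 4]{CDNRV} build a coarse $K_{2,3}$ from three distant
points in a cluster of a layering. Davies \cite{Da} replaces a planar
metric graph by the intersection graph of its unit balls.

The simplification comes from two choices. First, we use stars rather
than balls or a path metric. Stars record which points are close in $P$,
and a geodesic heading for $e$ meets no star once it has left its own.
Second, we use the non-planarity of $K_{3,3}$ in van Kampen's form, where
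edges may cross themselves and adjacent edges. So nothing has to be made
embedded or fat, and the one disjointness statement we need comes down
to $3+1+2<7$.

Section 2 recalls van Kampen's lemma, Section 3 proves both theorems, and
Section 4 has a remark and a question.

\section{Nine paths in the plane}

The following lemma is classical \cite{vK}; see also \cite{Tu}. For
completeness we include a proof by winding numbers. This method is also
well known (compare the Wu numbers in \cite{ABMNS}).

\begin{Lem}[van Kampen]\label{nine}
For $i,j\in\{1,2,3\}$ let $a_i,b_j$ be points of $\R^2$ and let $p_{ij}$
be a continuous path from $a_i$ to $b_j$. Then $p_{ij}$ meets $p_{kl}$
for some $i\ne k$ and $j\ne l$.
\end{Lem}

\begin{proof}
Identify $\R^2$ with $\mathbb C$. For a path $p$ missing a point $c$,
let $\theta(p,c)$ be the total change of $\arg(p(s)-c)$ along $p$. If
$p$ runs from $a$ to $b$, $q$ runs from $a'$ to $b'$, and they are
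disjoint, then $p(s)-q(t)$ has a continuous argument on the parameter
square. Following the boundary of the square gives
$$\theta(p,a')-\theta(q,a)=\theta(p,b')-\theta(q,b).$$
Suppose the lemma fails. Sum this identity over the $18$ pairs
$(p,q)=(p_{ij},p_{i+1,l})$ with $j\ne l$, indices being taken mod $3$. On
the right, each $\theta(p_{ij},b_l)$ occurs once with each sign. On the
left, each term occurs twice. Hence
$$\sum_{i,j}\bigl(\theta(p_{ij},a_{i+1})-\theta(p_{i+1,j},a_i)\bigr)=0.$$
Modulo $2\pi$, the $(i,j)$ summand is
$\arg(b_j-a_{i+1})-\arg(b_j-a_i)+\pi$. So the sum is $9\pi$ modulo
$2\pi$, a contradiction.
\end{proof}

\section{Asymptotic dimension of planar spaces}

Let $(P,d)$ be a planar set or a planar graph. By a {\it path} in $P$ we
mean a finite concatenation of geodesic segments. The injection
$P\to\R^2$ is continuous along every path; for a graph this is because a
path is a finite concatenation of subsegments of edges. Therefore Lemma
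\ref{nine} holds for paths in $P$.

\begin{Def}[Chains and colorings]
An {\it $s$-chain} is a finite sequence of points of $P$ with consecutive
terms at distance at most $s$. A coloring of $X\subseteq P$ is an
{\it $(s,D)$-coloring} if the two ends of every monochromatic $s$-chain
in $X$ are at distance at most $D$.
\end{Def}

A $(2m,D)$-coloring of $P$ with $k$ colors gives a partition of $P$ into
sets of diameter at most $D$: put two points in the same set if a
monochromatic $2m$-chain joins them. A closed $m$-ball meets at most one
set of each color, so at most $k$ sets. Thus it suffices to construct
colorings.

\subsection{Annuli need only two colors}
Choose $e\in P$, write $f=d(e,\cdot)$, and let
$A(r,r')=f^{-1}\bigl([r,r')\bigr)$.

\begin{Lem}\label{annulus}
For all $r\ge0$ and $w>0$, the annulus $A=A(r,r+w)$ has a
$(w,39w)$-coloring with two colors.
\end{Lem}

\begin{proof}
Put $\Omega=\{z\in P: f(z)\ge r-w/2\}$. For $x\in A$, let the {\it star}
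$S(x)$ be the union of all geodesic segments of length at most $3w/2$
that start at $x$ and lie in $\Omega$. For $W\subseteq A$ write
$S(W)=\bigcup_{x\in W}S(x)$. Let $\Gamma$ be the graph with vertex set
$A$ in which two points are adjacent if their stars meet, and let $\rho$
be its graph distance. For $x,y\in A$ we have:
\begin{enumerate}
\item[(a)] $d(x,y)\le 3w\,\rho(x,y)$.
\item[(b)] If $d(x,y)\le w$ then $\rho(x,y)\le1$. Indeed, a geodesic from
$x$ to $y$ stays within $w/2$ of $\{x,y\}$, hence in $\Omega$, so
$y\in S(x)$.
\item[(c)] If $\gamma$ is a geodesic from $x$ to $e$ then
$\gamma\cap\Omega\subseteq S(x)$. Indeed, $f$ decreases at unit speed
along $\gamma$, so $\gamma\cap\Omega$ is an initial segment of length
less than $3w/2$.
\end{enumerate}
Choose a root in each component of $\Gamma$, and let $g(x)$ be the
$\rho$-distance from $x$ to the root of its component. Color $x$ by the
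parity of $g(x)$.

Let $K$ be a monochromatic $w$-chain, with ends $x_1,x_3$. By (b), $K$ is
connected in $\Gamma$ and $g$ takes a single value $n$ on $K$. Suppose
that $d(x_1,x_3)>39w$. Then $\rho(x_1,x_3)\ge14$ by (a), so $n\ge7$ and
some $x_2\in K$ has $\rho(x_1,x_2)=7$. Thus $\rho(x_i,x_j)\ge7$ whenever
$i\ne j$.

For $i=1,2,3$ take a shortest walk $x_i,x_i',y_i,\dots,o$ in $\Gamma$ to
the root $o$, and set
$$U_i=K\cup\{x_i',y_i\},\qquad V_i=\{y_i,\dots,o\}.$$
Both sets are connected in $\Gamma$ and contain $y_i$. We claim that
\begin{equation}\label{disjoint}
S(U_i)\cap S(V_j)=\emptyset\qquad\text{for } i\ne j. \tag{$*$}
\end{equation}
Otherwise $\rho(u,v)\le1$ for some $u\in U_i$, $v\in V_j$. Since
$g(v)\le n-2\le g(u)$, this forces $g(u)\le n-1$ and $g(v)\ge n-3$. The
first inequality gives $u\in\{x_i',y_i\}$ and the second gives
$\rho(v,x_j)\le3$. So $\rho(x_i,x_j)\le2+1+3<7$, which is false.

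Now join each $y_i$ to the three points $x_1$, $o$, $e$ by paths in $P$:
to $x_1$ by a path $p_{i1}\subseteq S(U_i)$, to $o$ by a path
$p_{i2}\subseteq S(V_i)$, and to $e$ by a geodesic $p_{i3}$. The first
two exist because adjacent vertices $x,y$ of $\Gamma$ are joined by a
path in $S(x)\cup S(y)$.

Let $i\ne j$. By \eqref{disjoint}, $p_{i1}$ misses $p_{j2}$. By (c),
$$p_{i3}\cap\Omega\subseteq S(y_i)\subseteq S(U_i)\cap S(V_i),$$
so by \eqref{disjoint} again $p_{i3}$ misses $p_{j1}$ and $p_{j2}$, which
lie in $\Omega$. This contradicts Lemma \ref{nine}.
\end{proof}

\subsection{Proof of Theorem \ref{four}}
Let $w=2m$. Color each annulus $A_k=A(kw,(k+1)w)$, $k\ge0$, by Lemma
\ref{annulus}, using one pair of colors for even $k$ and another pair for
odd $k$. Since $f$ is $1$-Lipschitz, a $w$-chain cannot jump over any
$A_k$, so a monochromatic one stays in a single annulus. We have a
$(2m,78m)$-coloring of $P$ with four colors. \qed

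\subsection{Proof of Theorem \ref{three}}
We save a color by using two scales, an idea taken from the Hurewicz
argument in \cite{BDLM,JL}. Keep $w$ and $A_k$ as above, and put
$A_{-1}=\emptyset$. For each $k\ge0$, Lemma \ref{annulus} provides
\begin{itemize}
\item a $(2w,78w)$-coloring of $A_{3k+1}\cup A_{3k+2}$ in green and
white;
\item an $(80w,3120w)$-coloring of $A_{3k}$ in red and blue, by
restriction from an annulus of width $80w$.
\end{itemize}
Repaint the white points of $A_{3k+1}$ red, and those of $A_{3k+2}$ blue.

Each of the three remaining colors is absent from every third annulus.
So a green $w$-chain stays in some $A_{3k+1}\cup A_{3k+2}$, and its ends
are within $78w$ of each other. A red $w$-chain stays in some
$A_{3k}\cup A_{3k+1}$, and a blue one in some $A_{3k-1}\cup A_{3k}$. In
either case, each run of consecutive terms outside $A_{3k}$ used to be
white, so its ends are within $78w$ of each other. If the chain misses
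$A_{3k}$ we are done. Otherwise its terms in $A_{3k}$ form a
monochromatic $80w$-chain, whose ends are within $79w$ of the respective
ends of the whole chain. The latter are therefore at distance at most
$$3120w+2\cdot79w=6556m.$$
We have a $(2m,6556m)$-coloring of $P$ with three colors. \qed

\section{Questions and remarks}

Planarity entered only through Lemma \ref{nine}. Suppose instead that $P$
is a geodesic space in which every drawing of $K_{t,3}$ by paths has two
independent edges that meet, for a fixed $t\ge3$. In the proof of Lemma
\ref{annulus} take $t$ points $x_i\in K$ with $\rho(x_1,x_i)=7(i-1)$. The
lemma follows with $21t-24$ in place of $39$, so both theorems hold for
$P$, with constants depending only on $t$.

We have not tried to optimize the constants.

\begin{Qu}
What are the best possible constants in Theorems \ref{four} and
\ref{three}?
\end{Qu}

\end{document}
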